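\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{parskip,mathtools,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=teal,citecolor=purple]{hyperref}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mot}{Mot}
\DeclareMathOperator{\Rep}{Rep}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
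\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}

\title{Determinantal Varieties from Statistics Beyond Two Rows:\\
Components, Dimension and Degree via Systems of Subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V_\Delta$ be the variety of $k\times\ell$ arrays of vectors in $\CC^d$ whose columns have rank at most one and whose rows have rank less than $t$. It describes a conditional independence model with a hidden variable, and its components, dimension and degree were recently found for $k=2$. We determine its dimension, its top-dimensional components and its degree for all $k,\ell,t,d$. We give its irredundant irreducible decomposition for $k=3$ and $k=4$. Finally, we show that all components are unirational for $k\le6$, whereas for each fixed $k\ge8$ every irreducible variety over $\overline{\mathbb Q}$ is stably birational to a component.
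\end{abstract}

\section{Introduction}

\paragraph{Motivation.}
A conditional independence (CI) statement with a hidden variable bounds the ranks of slices of a probability table. Several such statements define a determinantal variety which is usually reducible, and its components record how structural zeros affect inference. We consider the model
\[
\{\,X\perp\!\!\!\perp Y_1\mid Y_2,\quad X\perp\!\!\!\perp Y_2\mid\{Y_1,H\}\,\},
\]
where $X,Y_1,Y_2$ have $d,k,\ell$ states and the hidden variable $H$ has $t-1$ states.

\subsection{Definitions}

Throughout, $k\ge2$ and $2\le t\le\min\{d,\ell\}$, and we write
\[
r\coloneqq t-1.
\]
Varieties are complex and reduced, but may be reducible.

\begin{definition}[CI variety]
The variety $V_\Delta$ consists of the arrays $(\gamma_{ij})_{i\in[k],j\in[\ell]}$ of vectors in $\CC^d$ in which each column spans a space of dimension at most $1$ and each row spans a space of dimension at most $r$. Its degree is the sum of the degrees of its top-dimensional components.
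\end{definition}

\subsection{Contributions}

\begin{question}\label{q:main}
What are the irreducible components, the dimension and the degree of $V_\Delta$?
\end{question}

The components are known for $t=2$ \cite{Fink} and for $t=\ell$ \cite{CMR}. The case $t=3$ is treated through line arrangements in \cite{CMM,CGMM}, and the case $k=2$, $d=t$ in \cite{ADFMSY}; see \cite{Liwski} for a related model. The closest work is that of Alexandersson, Alexandr, Liwski, Mohammadi and Semnani \cite{AALMS}. They reduce Question~\ref{q:main} to the study of auxiliary varieties $F_S$, one for each zero pattern $S$, and they answer it for $k=2$. We use their reduction to treat larger $k$.

\paragraph{Outline of the strategy.}
A point of $F_S$ determines the $k$ subspaces spanned by the rows. We regard them as a representation of the $k$-subspace quiver, and ask which of its deformations the vectors are able to follow. For $k\le4$ this identifies every component. For arbitrary $k$, an exchange argument identifies the largest components without classifying the others.

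\medskip\noindent\textbf{\large Our contributions.}
There are three main results.

\begin{main}\label{thmA}
For $k\in\{3,4\}$ and all $\ell,t,d$, the irredundant irreducible decomposition of $V_\Delta$ is
\[
V_\Delta=\bigcup_S\bigcup_\tau V_S^\tau,\tag{Theorem~\ref{thm:dec}}
\]
where $S$ is admissible and $\tau$ runs over the $S$-maximal types of Definition~\ref{def:type}. For $k=4$, these are selected from a finite list by a rank computation. For $k=3$, they are the integer solutions of explicit linear conditions (Theorem~\ref{thm:k3}).
\end{main}

\begin{main}\label{thmB}
For all $k,\ell,t,d$, we have $\dim V_\Delta=\ell(d-1)+kr+\delta$, where $\delta$ equals
\[
\begin{cases}
\max\{(\ell-r)(r+k-d),\ 0\}&\ell\le kr,\\
\max\{(\ell-r)(r+k-d),\ (\ell-kr)(r+1-d),\ (\ell-kr+k-1)(k+1-d)\}&\ell>kr.
\end{cases}
\]
The top-dimensional components are listed in Theorem~\ref{thm:dim}, and Theorem~\ref{thm:deg} gives $\deg V_\Delta$ for all parameters.
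\end{main}

The last term in this formula comes from components that are never top-dimensional for $k=2$. The third result shows why the decomposition itself admits no comparably simple description for all $k$.

\begin{main}\label{thmC}
The following statements hold.
\begin{itemize}
\item[{\rm(i)}] If $k\le6$, every irreducible component of $V_\Delta$ is unirational. \hfill{\rm(Theorem~\ref{thm:unirat})}
\item[{\rm(ii)}] Fix $k\ge8$. Every irreducible variety defined over $\overline{\mathbb Q}$ is stably birational to an irreducible component of $V_\Delta$ for some $\ell,t,d$. \hfill{\rm(Theorem~\ref{thm:univ})}
\end{itemize}
\end{main}

The link between these models and Mn\"ev universality was observed in \cite{CGMM}, with grids of unbounded size. The point of (ii) is that eight rows suffice. We do not decide the case $k=7$ of Theorem~\ref{thmC}. For $k=5,6$ we obtain parametrizations, but no irredundant list of components.

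\medskip\noindent\textbf{Outline of the paper.}
Section~\ref{sec:frame} passes from $V_\Delta$ to systems of subspaces. Section~\ref{sec:dec} proves Theorem~\ref{thmA}. Sections~\ref{sec:dim} and~\ref{sec:deg} prove Theorem~\ref{thmB} and depend only on Section~\ref{sec:frame}. Section~\ref{sec:univ} proves Theorem~\ref{thmC}.

\section{General decomposition framework}\label{sec:frame}

\subsection{The varieties \texorpdfstring{$F_S$}{FS}}

\begin{notation}
For $S\subset[k]\times[\ell]$, put $S_i=\{j:(i,j)\notin S\}$ and $I_j=\{i:(i,j)\notin S\}$. As in \cite{AALMS}, the set $S$ is \emph{admissible} if $|S_i|\ge r$ for all $i$ and $I_j\ne\emptyset$ for all $j$.
\end{notation}

\begin{definition}[\cite{AALMS}]
For admissible $S$, let $F_S$ be the set of tuples $v=(v_1,\dots,v_\ell)$ of nonzero vectors in $\CC^d$ such that every $S_i$ is a flat of rank $r$ in the matroid of $v$. Let $U_S\subset V_\Delta$ be the set of arrays $(c_{ij}v_j)$, where $v\in F_S$ and the scalar $c_{ij}$ vanishes exactly when $(i,j)\in S$.
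\end{definition}

\begin{proposition}\label{prop:red}
The sets $U_S$ are pairwise disjoint and open in $V_\Delta$, and their union is dense. Moreover, $U_S\cong F_S\times(\CC^*)^{\sum_j(|I_j|-1)}$. Hence the components of $V_\Delta$ correspond bijectively to the components of the varieties $F_S$.
\end{proposition}

\begin{proof}
Density and the correspondence are \cite[Theorem~A]{AALMS}. Choosing one position outside $S$ in each column gives the isomorphism. Inside $V_\Delta$, the set $U_S$ is defined by open conditions: the entries outside $S$ are nonzero, and the chosen vectors have rank at least $r$ on $S_i$ and rank greater than $r$ on $S_i\cup\{j\}$ for $j\notin S_i$. Indeed, the last condition forces $\gamma_{ij}=0$.
\end{proof}

\subsection{Systems of subspaces}

\begin{definition}
A \emph{system} $A$ is a finite-dimensional vector space $A_\emptyset$ with subspaces $A_1,\dots,A_k$. We write $A_I=\bigcap_{i\in I}A_i$, and abbreviate $A_{\{1,2\}}$ to $A_{12}$. A morphism $B\to A$ is a linear map sending each $B_i$ into $A_i$. For $I\subset[k]$, let $M_I$ be the system on $\CC$ whose $i$th subspace is nonzero exactly when $i\in I$. Thus $\Hom(M_I,A)=A_I$.
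\end{definition}

Each $v\in F_S$ gives a system $W=W(v)\in\Gr(r,d)^k$, with $W_i=\Span\{v_j:j\in S_i\}$. This identifies $F_S$ with the open subset of
\begin{equation}\label{eq:inc}
\{(W,v)\in\Gr(r,d)^k\times(\CC^d)^\ell:\ v_j\in W_i\text{ for all }i\in I_j\}
\end{equation}
on which the $v_j$ are nonzero, those with $j\in S_i$ span $W_i$, and the others lie outside $W_i$.

Call a constructible set $\cW\subset\Gr(r,d)^k$ a \emph{family} if it is irreducible and every $\dim W_I$ is constant on it. Put $F_S(\cW)=\{v\in F_S:W(v)\in\cW\}$.

\begin{lemma}\label{lem:family}
If $F_S(\cW)$ is nonempty, it is irreducible of dimension $\dim\cW+\sum_j\dim W_{I_j}$, and the corresponding subset of $U_S$ has dimension
\begin{equation}\label{eq:omega}
\omega(S,\cW)=\dim\cW+\sum_{j}(\dim W_{I_j}+|I_j|-1).
\end{equation}
Every component of $F_S$ is the closure of some $F_S(\cW)$.
\end{lemma}

\begin{proof}
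Over $\cW$, the variety \eqref{eq:inc} is a vector bundle, and $F_S(\cW)$ is open in it. Given a component $Z$, let $\cW$ be the image of a dense open subset of $Z$ on which all $\dim W_I$ are constant. Then $F_S(\cW)$ is irreducible and contains that subset.
\end{proof}

\section{Irreducible decomposition of \texorpdfstring{$V_\Delta$ for $k=3$ and $k=4$}{V for k=3 and k=4}}\label{sec:dec}

We stratify $F_S$ by the indecomposable summands of $W(v)$, and show that a tangent space computation detects exactly the maximal strata. Such stratifications are standard for quiver Grassmannians \cite{CR,CFR}, and the use of extensions to detect components is in the spirit of \cite{CBS}.

\subsection{Indecomposable systems and motions}

For systems $A,B$, let $\Ext(B,A)$ be the cokernel of the natural map
\[
\partial:\Hom_\CC(B_\emptyset,A_\emptyset)\longrightarrow\bigoplus_i\Hom_\CC(B_i,A_\emptyset/A_i).
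\]
This is $\Ext^1$ of quiver representations. The system $A$ is \emph{rigid} if $\Ext(A,A)=0$. For linear maps $f:U\to U'$ and $g:U'\to U$, put
\[
A(f,g)=(U\oplus U';\ U,\ \operatorname{graph}f,\ U',\ \operatorname{graph}g).
\]
If $1$ is not an eigenvalue of $gf$, this system has $A_{12}=\ker f$ and $A_{34}=\ker g$, and its other intersections $A_I$ with $|I|\ge2$ vanish. For $\lambda\ne0,1$, let $H_{\lambda,n}=A(1,J_n(\lambda))$, where $J_n(\lambda)$ is a Jordan block, and let $H_\lambda=H_{\lambda,1}$.

The \emph{pattern} of a finite list of systems is their decomposition into indecomposables, in which we forget the values of the parameters $\lambda$ but remember which of them coincide.

\begin{theorem}[\cite{GP}; see also {\cite[Chapters 2 and 3]{Ringel}}]\label{thm:GP}
The following hold.
\begin{itemize}
\item[{\rm(i)}] For $k=3$, the indecomposable systems are the eight $M_I$ and the system $T$ of three distinct lines in a plane. All are rigid.
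\item[{\rm(ii)}] For $k=4$, a nonrigid indecomposable system is either some $H_{\lambda,n}$ or, after renumbering the subspaces, a \emph{string} of length $n\ge2$. This is a system $A(f,g)$ with a basis $b_1,\dots,b_n$, lying alternately in $U$ and $U'$, on which $f,g$ act by $b_1\mapsto\dots\mapsto b_n\mapsto0$.
\item[{\rm(iii)}] There are finitely many patterns in each dimension, and $\dim\Hom(A,B)$ depends only on the pattern of $(A,B)$.
\end{itemize}
\end{theorem}

The strings of length two are the six systems $E_{xy}$ of four lines in a plane in which only lines $x$ and $y$ coincide.

\begin{definition}
Let $v\in F_S$, let $W=W(v)$, and let $A$ be a system. An \emph{$A$-motion} is a tuple of linear maps $\xi_i:W_i\to A_\emptyset/A_i$ for which there are $u_1,\dots,u_\ell\in A_\emptyset$ with
\begin{equation}\label{eq:motion}
\xi_i(v_j)=u_j+A_i\qquad\text{for all }i\in I_j.
\end{equation}
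The motions in the image of $\partial$ are \emph{trivial}. Let $\Mot_v(A)\subset\Ext(W,A)$ be the space of motions modulo trivial ones. It is additive in $A$.
\end{definition}

\subsection{Identifying the maximal strata}

\begin{definition}\label{def:type}
A \emph{type} is a pair $\tau=(B,p)$, where $B$ is an isomorphism class of direct sums of rigid indecomposables and systems $E_{xy}$, such that
\[
B\oplus H_{\lambda_1}\oplus\dots\oplus H_{\lambda_p}
\]
consists of $r$-dimensional subspaces of a $d$-dimensional space. For $k=3$, no $E_{xy}$ occurs and $p=0$. Let $\cW_\tau\subset\Gr(r,d)^k$ be the family of systems of this form with distinct $\lambda_1,\dots,\lambda_p$. Put $F_S^\tau=F_S(\cW_\tau)$, and let $V_S^\tau$ be the closure of the corresponding subset of $U_S$. The type $\tau$ is \emph{$S$-maximal} if $F_S^\tau\ne\emptyset$ and
\[
\dim\Mot_v(W(v))=p\qquad\text{for general }v\in F_S^\tau.
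\]
\end{definition}

There are finitely many types. Both conditions are tested by computing ranks of matrices, taking the $\lambda_s$ and the coordinates of each $v_j$ in $W_{I_j}$ as independent indeterminates. The tangent space to the $\GL_d$-orbit of $W$ is the image of $\partial$, so
\begin{equation}\label{eq:Wtau}
\dim\cW_\tau=\dim(\GL_d\cdot W)+p=kr(d-r)-\dim\Ext(W,W)+p.
\end{equation}

\begin{theorem}\label{thm:dec}
Let $k\in\{3,4\}$. The irreducible components of $V_\Delta$ are the varieties $V_S^\tau$ with $S$ admissible and $\tau$ an $S$-maximal type. They are pairwise distinct, and their dimensions are given by \eqref{eq:omega} and \eqref{eq:Wtau}.
\end{theorem}

\begin{proof}
The tangent space at $(W,v)$ to the scheme defined by \eqref{eq:inc} consists of the pairs $(\xi,u)$ satisfying \eqref{eq:motion} with $A=W$. For $v\in F_S^\tau$, its dimension is therefore
\[
\dim\Mot_v(W)+\dim(\GL_d\cdot W)+\sum_j\dim W_{I_j}=\dim F_S^\tau+\dim\Mot_v(W)-p.
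\]
Hence $\dim\Mot_v(W)\ge p$, and equality implies that $F_S^\tau$ is dense in a component of $F_S$. Different types give disjoint constructible sets, and so different components.

Conversely, let $Z$ be a component of $F_S$. Choose a dense open subset of $Z$ that meets no other component and on which the pattern of $W$ is constant, and take $v$ in it. Then:
\begin{quote}
$(*)$ No small deformation of $(W,v)$ within \eqref{eq:inc} changes the pattern of $W$. In particular, none changes $\dim\End(W)$ or any $\dim W_I$.
\end{quote}

\textbf{Step 1: the pattern is a type.}
If we deform $W$ keeping all $\dim W_I$ constant, then the vectors $v_j\in W_{I_j}$ can follow. The sum of all summands $H_{\lambda,n}$ has the form $A(1,g)$, and we can perturb $g$ to have distinct eigenvalues. By $(*)$, its eigenvalues were already distinct.

If a string of length $n\ge3$ occurs, replace $b_2\mapsto b_3$ by $b_2\mapsto b_3+\eps b_1$. The kernels of $f$ and $g$ are unchanged. The operator defined by $f,g$ on $U\oplus U'$ now has both zero and nonzero eigenvalues, so the system decomposes, contrary to $(*)$. Thus $W\in\cW_\tau$ for a type $\tau$, and $Z$ is the closure of $F_S^\tau$.

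\textbf{Step 2: if $W=A\oplus W'$, then restriction $\Mot_v(A)\to\Ext(A,A)$ is injective.}
Let $\xi$ represent an element of the kernel. After subtracting a trivial motion, we may assume that $\xi_i$ vanishes on $A_i$ for every $i$. Choose $u$ as in \eqref{eq:motion}, and put
\[
W_i^\eps=\{a+w:\ a\in A_\emptyset,\ w\in W_i',\ a+A_i=\eps\xi_i(w)\}.
\]
Then $v_j+\eps u_j\in W_i^\eps$ for $i\in I_j$, and $W^\eps$ is the extension of $W'$ by $A$ with class $\eps\xi$. The middle term of a nonsplit extension has an endomorphism algebra of smaller dimension than the direct sum has \cite[\S2.3]{Ringel}. By $(*)$, the motion $\xi$ is trivial.

\textbf{Step 3: if $A=E_{xy}$ is a summand of $W$, then $\Mot_v(A)=0$.}
We may assume that $A=E_{12}$, with $A_3=\CC\eta_3$, $A_4=\CC\eta_4$ and $A_1=A_2=\CC\eta$, where $\eta=\eta_3-\eta_4$. Let $\xi$ be an $A$-motion. Since $A_\emptyset\cong A_\emptyset/A_3\oplus A_\emptyset/A_4$, subtracting a trivial motion makes $\xi_3=\xi_4=0$. Write $\xi_i=\phi_i\eta_3+A_i$ with $\phi_i\in W_i^*$ for $i=1,2$. By \eqref{eq:motion},
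\begin{equation}\label{eq:phi}
\phi_1(v_j)=\phi_2(v_j)\ \text{ if }\{1,2\}\subset I_j,\qquad
\phi_i(v_j)=0\ \text{ if }\{i,3,4\}\subset I_j.
\end{equation}
It suffices to show that $\phi_1=\phi_2$ on $W_{12}$. Indeed, the restriction of $\xi$ to $A$ is then induced by the map $\eta_3\mapsto\phi_1(\eta)\eta_3$, $\eta_4\mapsto0$, and Step~2 applies.

Suppose that $\phi_1\ne\phi_2$ on $W_{12}$. We first arrange that the restrictions of $\phi_1,\phi_2$ to $W_{124}$ are either different or both zero. Assume that they agree, and put $X_i=W_{i34}\cap\ker\phi_i$. If $x_i\in X_i$ and $x_1+x_2\in W_{124}$, then $x_1,x_2\in W_{1234}$, so $\phi_1(x_1+x_2)=\phi_1(x_1)+\phi_2(x_2)=0$. Hence some linear form on $\CC^d$ vanishes on $X_1+X_2$ and agrees with $\phi_1$ on $W_{124}$. Subtracting it from both $\phi_i$ makes them zero on $W_{124}$, and preserves \eqref{eq:phi} and $\phi_1-\phi_2$.

Now keep $W_3,W_4$ fixed, and for $i=1,2$ put
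\[
W_i^\eps=\{w+\eps\phi_i(w)\eta_3:w\in W_i\},\qquad
\phi_i^\eps=\phi_i/(1+\eps\phi_i(\eta)).
\]
Substituting $w-\eps\phi_i^\eps(w)\eta$ for $w$ shows that $w+\eps\phi_i^\eps(w)\eta_4\in W_i^\eps$ for all $w\in W_i$. If $I_j$ is disjoint from $\{1,2\}$ or contains $\{3,4\}$, keep $v_j$ fixed. Otherwise choose $i\in I_j\cap\{1,2\}$ and move $v_j$ as follows.
\begin{itemize}
\item If $4\notin I_j$, use $v_j+\eps\phi_i(v_j)\eta_3$.
\item If $I_j=\{i,4\}$, use $v_j+\eps\phi_i^\eps(v_j)\eta_4$.
\item If $I_j=\{1,2,4\}$, note that the kernel of $\phi_1^\eps-\phi_2^\eps$ on $W_{124}$ has constant dimension for small $\eps$. Choose $w^\eps$ in this kernel tending to $v_j$, and use $w^\eps+\eps\phi_1^\eps(w^\eps)\eta_4$.
\end{itemize}
By \eqref{eq:phi}, this is a deformation within \eqref{eq:inc}. Since $\eta_3\notin W_1+W_2$, the space $W_1^\eps\cap W_2^\eps$ is isomorphic, for $\eps\ne0$, to the kernel of $\phi_1-\phi_2$ on $W_{12}$. This contradicts $(*)$.

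By Steps 2 and 3, only the summands $H_\lambda$ contribute to $\Mot_v(W)$. Each contributes at most $\dim\Ext(H_\lambda,H_\lambda)=1$. Hence $\dim\Mot_v(W)\le p$, and $\tau$ is $S$-maximal. Proposition~\ref{prop:red} completes the proof.
\end{proof}

\subsection{Explicit decomposition for \texorpdfstring{$k=3$}{k=3}}

\begin{notation}
For $k=3$, write a system as $T^b\oplus\bigoplus_{I\subset[3]}M_I^{a_I}$. Let $m_I$ be the number of columns $j$ with $I_j=I$, and put
\[
e_x=m_x-a_x-b\quad(x\in[3]),\qquad e_I=m_I-a_I\quad(|I|\ge2).
\]
\end{notation}

\begin{theorem}\label{thm:k3}
Let $k=3$ and let $S$ be admissible. The $S$-maximal types are the tuples of nonnegative integers $((a_I),b)$ that satisfy the following whenever $\{x,y,z\}=\{1,2,3\}$.
\begin{itemize}
\item[{\rm(1)}] $2b+\sum_Ia_I=d$ and $b+\sum_{I\ni x}a_I=r$.
\item[{\rm(2)}] If $m_I>0$ and $|I|\ge2$, then $a_I>0$. If $m_x>0$, then $a_{xy}+a_{123}<r$.
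\item[{\rm(3)}] $e_x\ge0$, $e_x+e_{xy}\ge0$ and $e_x+e_{xy}+e_{xz}\ge0$.
\item[{\rm(4)}] If $b>0$, then $e_{123}\ge0$.
\item[{\rm(5)}] If $a_z>0$, then $e_{xy}\ge0$ and $e_{xy}+e_{123}\ge0$.
\item[{\rm(6)}] If $a_\emptyset>0$, then $b=0$ and $\sum_{I\in G}e_I+(|G|-1)e_{123}\ge0$ for all nonempty $G\subset\{12,13,23\}$.
\end{itemize}
With $w_x=r$, $w_{xy}=a_{xy}+a_{123}$ and $w_{123}=a_{123}$, the component $V_S^\tau$ has dimension
\begin{multline*}
3r(d-r)+\sum_{I\ne\emptyset}m_I(w_I+|I|-1)-a_\emptyset(b+a_{12}+a_{13}+a_{23}+2a_{123})\\
-a_1w_{23}-a_2w_{13}-a_3w_{12}-b\,a_{123}.
\end{multline*}
\end{theorem}

\begin{proof}
Condition (1) says that the tuple is a type, and then $w_I=\dim W_I$. Choose general $v_j\in W_{I_j}$. Condition (2) says that $v_j\ne0$ and that $v_j\notin W_i$ for $i\notin I_j$. By Rado's theorem \cite[\S11.2]{Oxley}, general vectors $v_j\in X_j$ have rank $\min_J(\dim\sum_{j\in J}X_j+\#\{j\notin J\})$. To test whether the vectors of $S_x$ span $W_x$, we need only the subspaces $0$, $W_{123}$, $W_{xy}$, $W_{xz}$ and $W_{xy}+W_{xz}$. The first gives $|S_x|\ge r$, and the others give (3). So (2) and (3) say that $F_S^\tau\ne\emptyset$.

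It remains to decide when $\Mot_v(A)=0$ for each summand $A$. Let $\Sigma_I=\Span\{v_j:I\subset I_j\}$.

\emph{$A=M_I$ with $|I|\ge2$.} Here $\partial$ is surjective, so $\Ext(W,A)=0$.

\emph{$A=T$.} Realize $T$ as the plane $c_1+c_2+c_3=0$ with the lines $c_i=0$. A motion is a triple $\phi_i\in W_i^*$ whose sum vanishes on $\Sigma_{123}$. Since $W_{123}^\perp=\sum_iW_i^\perp$, a triple is trivial exactly when its sum vanishes on $W_{123}$. Thus $\Ext(W,T)=W_{123}^*$, and $\Mot_v(T)=0$ if and only if $\Sigma_{123}=W_{123}$. This gives (4).

\emph{$A=M_z$.} A motion is a pair $\phi_x,\phi_y$ agreeing on $\Sigma_{xy}$, and a pair is trivial exactly when it agrees on $W_{xy}$. Thus $\Ext(W,M_z)=W_{xy}^*$, and $\Mot_v(M_z)=0$ if and only if $\Sigma_{xy}=W_{xy}$. This gives (5).

\emph{$A=M_\emptyset$.} Let $K$ be the kernel of the addition map $W_1\oplus W_2\oplus W_3\to\CC^d$. Then $\Ext(W,M_\emptyset)=K^*$, of dimension $b+a_{12}+a_{13}+a_{23}+2a_{123}$. Consider
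\[
\theta:W_{12}\oplus W_{23}\oplus W_{13}\to K,\qquad (p,q,s)\mapsto(p-s,\ q-p,\ s-q).
\]
The space $\Mot_v(M_\emptyset)$ is the annihilator of $\theta(\Sigma_{12}\oplus\Sigma_{23}\oplus\Sigma_{13})$. The kernel of $\theta$ is the diagonal copy of $W_{123}$, so its cokernel has dimension $b$. Hence $\Mot_v(M_\emptyset)=0$ if and only if $b=0$ and $W_{123}\to\bigoplus W_{xy}/\Sigma_{xy}$ is surjective.

Surjectivity requires $e_{xy}\ge0$ for all pairs. Assume this, and let $c=\max\{0,-e_{123}\}$. The spaces $W_{xy}/\Sigma_{xy}$ are then independently chosen general quotients, of dimensions $\max\{0,c-e_{xy}\}$, of the $c$-dimensional space $W_{123}/\Sigma_{123}$. The map is surjective exactly when these three dimensions have sum at most $c$. This gives (6).

The dimension follows from \eqref{eq:omega}, \eqref{eq:Wtau} and these values of $\Ext(W,A)$.
\end{proof}

\begin{example}
Let $k=3$, $\ell=6$, $t=4\le d$ and $m_{12}=m_{13}=m_{23}=2$, which for $d=4$ is the running example of \cite{AALMS}. Conditions (1)--(3) force $b=a_x=0$ and $a_{xy}=a_{123}=1$, and (4)--(6) then hold. So $S$ contributes exactly one component, of dimension $4d+11$.
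\end{example}

\section{Dimension of \texorpdfstring{$V_\Delta$ for arbitrary $k$}{V for arbitrary k}}\label{sec:dim}

Put $D=\ell(d-1)+kr$. We begin with the candidates for the largest components.

\begin{definition}\label{def:cand}
We define four classes $\cS_0,\dots,\cS_3$ of admissible sets, each of them empty outside the stated range. For $S\in\cS_s$, let $Z_S$ be the set of arrays that vanish on $S$ and satisfy the stated rank conditions.
\begin{itemize}
\item $\cS_0=\{\emptyset\}$. Each column has rank at most $1$, and the whole array has rank at most $r$. Put $\delta_0=(\ell-r)(r+k-d)$.
\item For $\ell\le kr$, the class $\cS_1$ is given by $|S_i|=r$ for all $i$. Each column has rank at most $1$. Put $\delta_1=0$.
\item For $\ell>kr$, the class $\cS_2$ is given by pairwise disjoint $S_i$. Each row has rank at most $r$. Put $\delta_2=(\ell-kr)(r+1-d)$.
\item For $\ell>kr$ and $r\ge2$, the class $\cS_3$ is given by $S_i=C\cup P_i$, where $[\ell]=C\sqcup P_1\sqcup\dots\sqcup P_k$ and $|P_i|=r-1$. The columns indexed by $C$ together have rank at most $1$. Put $\delta_3=(\ell-kr+k-1)(k+1-d)$.
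\end{itemize}
\end{definition}

Each $Z_S$ is a closed irreducible subvariety of $V_\Delta$. Indeed, $Z_\emptyset$ is obtained by choosing an $r$-dimensional space and then $\ell$ rank-one columns in it. The others are products of generic determinantal varieties and affine spaces. In the four classes, $\dim Z_S$ is respectively
\[
r(d-r)+\ell(r+k-1),\quad \ell(d-1)+kr,\quad kr(d-r)+r\ell,\quad d+k|C|-1+k(r-1)d,
\]
and in each case this equals $D+\delta_s$. The $Z_S$ are distinct, since a general point of $Z_S$ has zero pattern $S$. Let
\[
\delta=\max\{\delta_s:\cS_s\ne\emptyset\}.
\]
This is the number in Theorem~\ref{thmB}, because $\delta_3=\delta_0$ when $r=1$.

\begin{theorem}\label{thm:dim}
We have $\dim V_\Delta=D+\delta$. The top-dimensional components of $V_\Delta$ are exactly the varieties $Z_S$ with $S\in\cS_s$ and $\delta_s=\delta$.
\end{theorem}

We need a parameter count. Suppose that $F_S(\cW)\ne\emptyset$, and let
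\[
\mu=\max\{\dim W_I+|I|:\ I\ne\emptyset,\ W_I\ne0\}.
\]
Call $I$ \emph{optimal} if it attains this maximum. We have $r+1\le\mu\le r+k$, and $\mu=r+k$ only if all $W_i$ coincide, that is, if $S=\emptyset$. Fix a linear order $\prec$ on $[\ell]$ and a general $v\in F_S(\cW)$, and put
\[
J_j=\{i\in I_j:\ v_j\in\Span\{v_h:h\in S_i,\ h\prec j\}\}.
\]
Call $j$ \emph{dependent} if $J_j\ne\emptyset$, and \emph{redundant} if $J_j=I_j$. Let $\nu$ and $\nu'$ count the dependent and the redundant indices.

\begin{lemma}\label{lem:greedy}
For every order, $\omega(S,\cW)\le D+\nu(\mu-d)$ and
\begin{equation}\label{eq:nu}
\ell-r\ \ge\ \nu\ \ge\ \nu'=\ell-kr+\sum_{j\text{ not redundant}}(|I_j\setminus J_j|-1).
\end{equation}
\end{lemma}

\begin{proof}
For fixed $i$, the vectors $v_j$ with $i\in I_j\setminus J_j$ form a basis of $W_i$. Hence $\sum_j|I_j\setminus J_j|=kr$, which gives the formula for $\nu'$. At least $r$ vectors lie outside the span of all their predecessors, so $\nu\le\ell-r$.

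A dependent $v_j$ lies in $\bigcap_{i\in J_j}\Span\{v_h:h\in S_i,\ h\prec j\}$. This space is determined by the earlier vectors. It is contained in $W_{J_j}$, so it has dimension at most $\mu-|J_j|$. Choosing the vectors in order gives
\[
\dim F_S(\cW)\le(\ell-\nu)d+\nu\mu-\sum_j|J_j|.
\]
Adding $\sum_j(|I_j|-1)$ gives the bound on $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
Let $Z$ be a top-dimensional component, given by $(S,\cW)$ as in Lemma~\ref{lem:family}, and let $\omega=\dim Z$. Then $\omega\ge D+\delta$. It suffices to show that $S$ belongs to one of the four classes and that $Z\subset Z_S$. This is clear for $S=\emptyset$, so assume $S\ne\emptyset$. If $\mu\ge d$, then
\[
\nu(\mu-d)\le(\ell-r)(r+k-1-d)<\delta_0,
\]
which contradicts Lemma~\ref{lem:greedy}. Hence $\mu<d$.

\textbf{Case 1: $\ell\le kr$.}
Since $\omega\ge D$, we have $\nu=0$. Thus every $S_i$ is independent, so $S\in\cS_1$ and $Z\subset Z_S$.

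\textbf{Case 2: $\ell>kr$ and $\mu=r+1$.}
If some $|I_j|\ge2$, put $j$ first. Then $\nu>\ell-kr$ by \eqref{eq:nu}, so $\omega<D+\delta_2$, a contradiction. Thus $S\in\cS_2$ and $Z\subset Z_S$.

\textbf{Case 3: $\ell>kr$ and $\mu>r+1$.}
Let $I$ be any optimal set, and put $c=\dim W_I$ and $m=|I|\ge2$. By optimality, $W_I\not\subset W_i$ for $i\notin I$. By \eqref{eq:nu}, every order has a redundant index $j$. The other vectors still span all the $W_i$. Replacing $v_j$ by a general vector of $W_I$ therefore gives a point of $F_{S'}(\cW)$, where $S'$ is obtained by replacing $I_j$ with $I$. By \eqref{eq:omega},
\[
\omega(S',\cW)=\omega+\mu-(\dim W_{I_j}+|I_j|)\ge\omega.
\]
Since $\omega=\dim V_\Delta$, equality holds. So $I_j$ is optimal for every redundant $j$, and this exchange preserves $\omega$.

Suppose that the vectors $v_h$ with $I\subset I_h$ have rank less than $c$. Put a basis of them first and exchange a redundant index; this increases their rank. Repeating, we reach a pair $(S'',\cW)$ with the same $\omega$ in which that rank is $c$. Put $c$ independent such vectors first. Each contributes $m-1$ to the sum in \eqref{eq:nu}, so
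\[
\delta\le\omega-D\le\Phi(c,m)\coloneqq\bigl(\ell-kr+c(m-1)\bigr)(c+m-d).
\]
On $[1,r]\times[1,k]$, the function $\Phi$ is strictly convex in $m$. It is convex in $c$, and strictly so when $m>1$. Its values at the corners are
\[
\Phi(r,k)=\delta_0,\qquad\Phi(1,k)=\delta_3,\qquad\Phi(1,1)\le\Phi(r,1)=\delta_2,
\]
all of which are at most $\delta$. As $m\ge2$, it follows that $m=k$ and $c\in\{1,r\}$. Since $S\ne\emptyset$, we have $c=1<r$. Thus $[k]$ is the only optimal set, $\dim W_{[k]}=1$, and $\mu=k+1$.

Return to $S$. In any order, each redundant index has $I_j=[k]$. Choose an order that starts with such an index. Then $\nu\ge\nu'\ge\ell-kr+k-1$, and $\omega\ge D+\delta_3$ forces equality throughout. By \eqref{eq:nu}, every index that is neither first nor redundant has $J_j=\emptyset$ and $|I_j|=1$. Each $S_i$ contains exactly $r-1$ of these indices. Hence $S\in\cS_3$, and $Z\subset Z_S$ because $\dim W_{[k]}=1$.
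\end{proof}

In Case 3 we found $k>r\ge2$. So the class $\cS_3$ plays no role for $k=2$, where Theorem~\ref{thm:dim} recovers the dimension formula of \cite[Theorem~C]{AALMS}.

\section{Degree of \texorpdfstring{$V_\Delta$}{V} via Schubert calculus}\label{sec:deg}

For $a\in\mathbb Z_{\ge0}^\ell$, let $K_a$ be the number of semistandard tableaux with $r$ rows of length $d-r$ and with content $a$. Put $q=\ell-k(r-1)$, and define
\begin{align*}
\beta_0&=\sum_{a_1+\dots+a_\ell=r(d-r)}K_a\prod_{j=1}^\ell\binom{r+k-2+a_j}{k-1},\\
\beta_1&=[x_1^r\cdots x_k^r]\ \Bigl(\sum_{\emptyset\ne I\subset[k]}\binom{d+|I|-2}{d-1}\prod_{i\in I}x_i\Bigr)^{\ell},\\
\beta_2&=\sum_{\substack{n_1+\dots+n_k=\ell\\ n_1,\dots,n_k\ge r}}\binom{\ell}{n_1,\dots,n_k}\prod_{i=1}^k\det\Bigl[\tbinom{d+n_i-u-w}{d-u}\Bigr]_{u,w=1}^r,\\
\beta_3&=\frac{\ell!}{q!\,((r-1)!)^k}\binom{d+kq-2}{d-1}.
\end{align*}

\begin{theorem}\label{thm:deg}
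The degree of $V_\Delta$ is the sum of the numbers $\beta_s$ with $\cS_s\ne\emptyset$ and $\delta_s=\delta$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:dim}, we must show that $\beta_s=\sum_{S\in\cS_s}\deg Z_S$. The $d\times n$ matrices of rank at most $r$ form a variety of degree $\det[\binom{d+n-u-w}{d-u}]_{u,w=1}^r$ \cite[Theorem~3.5]{HT}. In rank one this is $\binom{d+n-2}{d-1}$. Degrees of cones multiply under products, so the cases $s=1,2,3$ follow from Definition~\ref{def:cand} by summing over $S$.

The variety $Z_\emptyset$ is the multicone over a subvariety $\overline Z\subset(\PP^{dk-1})^\ell$. Its degree is the sum of the multidegrees of $\overline Z$ \cite[Chapter~8]{MS}, that is,
\[
\deg Z_\emptyset=\int_{\overline Z}\prod_{j=1}^\ell(1+h_j+h_j^2+\cdots),
\]
where the $h_j$ are the hyperplane classes. The bundle over $\Gr(r,d)$ with fibre $(\PP(L)\times\PP^{k-1})^\ell$ over $L$ maps birationally onto $\overline Z$. The class $h_j$ pulls back to $x_j+y_j$, the sum of the hyperplane classes of the two factors.

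Integration over $\PP^{k-1}$ extracts the coefficient of $y_j^{k-1}$. Integration over $\PP(L)$ sends $x_j^{r-1+a}$ to the special Schubert class $\sigma_a$, and sends lower powers to zero \cite[\S14.7]{Fulton}. Therefore
\[
\deg Z_\emptyset=\int_{\Gr(r,d)}\Bigl(\sum_{a=0}^{d-r}\binom{r+k-2+a}{k-1}\sigma_a\Bigr)^{\ell}.
\]
By Pieri's rule, $\int\sigma_{a_1}\cdots\sigma_{a_\ell}=K_a$. This gives $\beta_0$.
\end{proof}

\begin{corollary}
If $d=t$, then $\deg V_\Delta=\binom{\ell}{r}\binom{r+k-1}{k-1}^{r}\binom{r+k-2}{k-1}^{\ell-r}$.
\end{corollary}

\begin{proof}
The inequality $\mu<d$ cannot hold, so the proof of Theorem~\ref{thm:dim} shows that $Z_\emptyset$ is the only top-dimensional component. The tableaux consist of a single column.
\end{proof}

For $k=2$, this is the value obtained by counting lattice paths in \cite{AALMS}.

\begin{example}
Let $(k,\ell,t,d)=(4,16,3,10)$. Then $D=152$, $\delta_0=\delta_2=-56$ and $\delta_3=-55$. So $\dim V_\Delta=97$, and only the class $\cS_3$ attains this dimension. There are $43680$ top-dimensional components, each of degree $\binom{56}{9}$.
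\end{example}

\section{Connections to Mn\"ev universality}\label{sec:univ}

\subsection{Unirationality for \texorpdfstring{$k\le6$}{k at most 6}}

\begin{lemma}\label{lem:orbits}
Let $E$ be a system of four subspaces with no summand $H_{\lambda,n}$, and let $G$ be $\{12,13,34\}$ or $\{14,24,23\}$. Then $\Aut(E)$ has finitely many orbits on the tuples of subspaces $(\kappa_I\subset E_I)_{I\in G}$.
\end{lemma}

\begin{proof}
The two sets $G$ differ by a renumbering, so take the first. Let $\Lambda_0$ be the path algebra of the four-subspace quiver. Its three tubes of rank two have the simple regular modules $\{M_{12},M_{34}\}$, $\{M_{13},M_{24}\}$ and $\{M_{14},M_{23}\}$. Since $E_I=\Hom(M_I,E)$, the pair $(E,\kappa)$ is a module over the iterated one-point extension $\Lambda=\Lambda_0[M_{12}][M_{34}][M_{13}]$, and the orbits correspond to isomorphism classes of such modules.

The algebra $\Lambda$ is a tubular extension of $\Lambda_0$ of the Dynkin extension type $(4,3,2)$. By \cite[\S4.9]{Ringel}, its indecomposable modules form a preprojective component, a preinjective component, three enlarged tubes, and the unchanged tubes of the modules $H_{\lambda,n}$. Apart from the $H_{\lambda,n}$, there are thus finitely many in each dimension.
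\end{proof}

\begin{theorem}\label{thm:unirat}
If $k\le6$, every irreducible component of $V_\Delta$ is unirational.
\end{theorem}

\begin{proof}
Call a variety \emph{covered} if it is a finite union of images of open subsets of affine spaces. Its components are then unirational. Repeating a row does not change $F_S$, so we may take $k=6$. For a function $\rho$ on the subsets of $[6]$, let $\cR_\rho$ be the variety of systems $W$ on $\CC^{\rho(\emptyset)}$ with $\dim W_I=\rho(I)$ for all $I$. By \eqref{eq:inc}, the variety $F_S$ is a finite union of open subsets of vector bundles over varieties $\cR_\rho$. So it suffices to show that every $\cR_\rho$ is covered.

\textbf{Step 1: reduction to $\rho(I)=0$ for $|I|\ge5$.}
A line in $W_{[6]}$ and any complementary hyperplane split off a summand $M_{[6]}$. If $W_{[6]}=0$ and $I=[6]\setminus\{i\}$, a line in $W_I$ and a complementary hyperplane containing $W_i$ split off $M_I$. In both cases $\cR_\rho=\GL\cdot(M_I\oplus\cR_{\rho'})$ for a smaller $\rho'$, and we use induction.

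\textbf{Step 2: passage to four subspaces.}
For $W\in\cR_\rho$, form the following systems, whose subspaces are indexed by $i\in[4]$:
\[
X=(W_\emptyset;W_i),\qquad U^s=(W_s;W_{is})\ \ (s=5,6),\qquad P=(W_5+W_6;W_{i5}+W_{i6}).
\]
Put $E=U^5\oplus U^6$. The addition map $f:E\to P$ and the inclusion $g:P\to X$ satisfy:
\begin{itemize}
\item[(a)] $g$ is injective, $f(E_I)=P_I$ for $|I|\le1$, and $gf$ induces injections $U^s_\emptyset\to X_\emptyset$ and $U^s_\emptyset/U^s_i\to X_\emptyset/X_i$;
\item[(b)] $\dim(E_I\cap\ker f)=\rho(I\cup\{5,6\})$ for all $I\subset[4]$ with $|I|\ge2$.
\end{itemize}
Fix one of the finitely many patterns of $(X,U^5,U^6,P)$ that occur. Take any systems with this pattern, and any morphisms $f,g$ satisfying (a) and (b). Adjoin $W_s=gf(U^s_\emptyset)$, for $s=5,6$, to the subspaces of $X$. Then $W_{I\cup\{s\}}\cong U^s_I$ and $W_{I\cup\{5,6\}}\cong E_I\cap\ker f$ for all $I\subset[4]$. Any basis of $X_\emptyset$ therefore gives a point of $\cR_\rho$. So it suffices to show that the space of these data is covered.

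\textbf{Step 3: the rank conditions.}
The parameters $\lambda$ range over an open subset of an affine space. Over it, the spaces of morphisms are vector bundles by Theorem~\ref{thm:GP}(iii), and (a) is an open condition. Write $E=E'\oplus E''$ and $P=P'\oplus P''$, where $E''$ and $P''$ collect the summands $H_{\lambda,n}$. For $|I|\ge2$ we have $E_I=E'_I$ and $P_I=P'_I$. Hence (b) involves only the block $f':E'\to P'$, whose source and target do not depend on the parameters. It remains to show that the set of $f'$ satisfying (b) is covered.

For $|I|\ge3$, condition (b) is open by Step 1. To each $f'$ satisfying (b), attach
\[
\kappa_I=E'_I\cap\ker f'\quad(I=12,13,34),\qquad \iota_I=f'(E'_I)\subset P'_I\quad(I=14,24,23).
\]
By Lemma~\ref{lem:orbits}, finitely many pairs $(\kappa,\iota)$ occur up to $\Aut(E')\times\Aut(P')$. For each representative, the morphisms $E'\to P'$ that kill the three $\kappa_I$ and send the other three $E'_I$ into the $\iota_I$ form a linear space $L$. On $L$, every kernel in (b) has at least the required dimension, so (b) defines an open subset $L^\circ$. The set in question is the union of the sets $\Aut(P')L^\circ\Aut(E')$. It is covered, since automorphism groups are open in vector spaces.
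\end{proof}

\subsection{Universality for \texorpdfstring{$k\ge8$}{k at least 8}}

\begin{definition}
For pointed varieties, write $(Y,y)\approx(Y',y')$ if, for some $m,n$, the points $(y,0)\in Y\times\CC^m$ and $(y',0)\in Y'\times\CC^n$ have isomorphic pointed Zariski neighbourhoods.
\end{definition}

This is an equivalence relation. It matches the components through $y$ with stably birational components through $y'$. The class of a point is unchanged on passing to an open subset, or to a Zariski-locally trivial bundle whose fibre is locally isomorphic to an affine space. Examples are vector bundles and their bundles of bases.

\begin{theorem}\label{thm:univ}
Fix $k\ge8$. Let $Y$ be an affine variety defined over $\mathbb Q$, and let $y\in Y$. Then $(Y,y)\approx(V_\Delta,\gamma)$ for some $\ell,t,d$ and some $\gamma\in V_\Delta$. In particular, every irreducible variety defined over $\overline{\mathbb Q}$ is stably birational to a component of some $V_\Delta$ with $k$ rows.
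\end{theorem}

We use Mn\"ev's theorem in the following form; see \cite[Th\'eor\`eme~I.14]{Lafforgue} and \cite[\S2.1]{LV}. For $(Y,y)$ as above, there is a finite incidence structure whose realization space $\mathcal X$ has a point $x$ with $(\mathcal X,x)\approx(Y,y)$. Here a realization consists of distinct points and distinct lines in $\PP^2$ with exactly the prescribed incidences.

Universality for other multigraded moduli problems appears in \cite{Payne,Schmiermann}, and syzygies are used to transfer singularities in \cite{Erman}. Our task is to keep the number of subspaces fixed.

Let $\Gamma$ be the incidence algebra of the Boolean lattice on $[k]$. A $\Gamma$-module $N$ is a commutative diagram of linear maps $N_I\to N_J$ for $J\subset I\subset[k]$. Every system $A$ gives the module $(A_I)_I$, and the $M_I$ are the indecomposable projective modules. Let $\Rep(N)$ be the variety of all module structures on the vector spaces $N_I$, pointed at $N$.

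\begin{lemma}\label{lem:encode}
There is a module $N$ with $N_I=0$ for $|I|\le3$ and $\Rep(N)\approx(Y,y)$.
\end{lemma}

\begin{proof}
\textbf{Step 1: removing symmetries.}
Adding or deleting a point or line that has at most one incidence does not change the class of $(\mathcal X,x)$. We first delete such elements until every vertex of the incidence graph has degree at least two. We then attach a path to each vertex, using pairwise different lengths. The resulting graph has no nontrivial automorphism. Let $[n]$ be its vertex set. We view a realization as a tuple of subspaces $L_a\subset\CC^3$, for $a\in[n]$, of prescribed dimensions $1$ or $2$.

\textbf{Step 2: two operators.}
Let $\mathcal C$ be the variety of triples $(K,\phi,\psi)$, where $\phi,\psi\in\End(\CC^n)$ and $K\subset\CC^n\otimes\CC^3$ is a subspace of dimension $\sum_a\dim L_a$ that is stable under $\phi\otimes1$ and $\psi\otimes1$. Where $\phi$ has distinct eigenvalues, numbering its eigenlines $z_1,\dots,z_n$ gives an \'etale cover. On this cover $K=\bigoplus_az_a\otimes L_a$ for unique subspaces $L_a$. Stability under $\psi$ means that $L_a\subset L_b$ whenever the block $\psi_{ba}:z_a\to z_b$ is nonzero.

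Let $\mathcal C^\circ$ be the open subset of the cover on which the $L_a$ have the prescribed dimensions, $\psi_{ba}\ne0$ whenever $a$ is a point incident to a line $b$, and $L_a\not\subset L_b$ for all other pairs $a\ne b$. Then $\mathcal C^\circ$ is the product of $\mathcal X$ with the variety of choices of the eigenlines, the eigenvalues and the allowed blocks of $\psi$. This second factor is locally isomorphic to an affine space.

Two points of $\mathcal C^\circ$ over the same triple differ by an automorphism of the incidence graph. So the \'etale map $\mathcal C^\circ\to\mathcal C$ is injective, and hence an open immersion. Thus a point of $\mathcal C$ is equivalent to $(\mathcal X,x)$.

Choosing a basis of $K$ identifies a bundle over $\mathcal C$ with an open subset of the following variety $\mathcal C'$. A point of $\mathcal C'$ is a diagram of three linear maps $\CC^{\dim K}\to\CC^n$, together with two endomorphisms of that diagram.

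\textbf{Step 3: embedding in the Boolean lattice.}
Let $Q$ be the poset
\[
\{123,\ 124,\ 134,\ 234,\ 12,\ 13,\ 23,\ 14,\ 24\}.
\]
Three arrows leave $123$, and the other seven arrows form a tree on $Q\setminus\{123\}$. A $Q$-diagram in which these seven arrows are invertible amounts to three parallel maps. If $123\to12$ is also invertible, it amounts to one object with two endomorphisms. Impose the first condition in the first factor of $Q\times Q$, and the second condition in the second factor. This defines an open subset of a variety of commutative $(Q\times Q)$-diagrams, and that subset is the product of $\mathcal C'$ with general linear groups.

Finally, $(I,I')\mapsto I\cup\{i+4:i\in I'\}$ identifies $Q\times Q$ with a convex subposet of the Boolean lattice, all of whose members have size at least four. By convexity, $(Q\times Q)$-diagrams are exactly the $\Gamma$-modules supported on this subposet.
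\end{proof}

\begin{lemma}\label{lem:syz}
Let $0\to N'\to P_0\to N\to0$ be exact, with $P_0$ projective. If $\Ext^2_\Gamma(N,\Gamma)=0$, then $\Rep(N)\approx\Rep(N')$.
\end{lemma}

\begin{proof}
If a complex of vector spaces is exact at some term, then nearby complexes are exact there, and the two adjacent maps have constant rank. We use this repeatedly.

Extend $P_0\to N$ to a projective resolution with differentials $d_i:P_i\to P_{i-1}$. Let $\cY_{12}$, $\cY_{23}$ and $\cY_{123}$ be the varieties of complexes $(d_1,d_2)$, $(d_2,d_3)$ and $(d_1,d_2,d_3)$ on these projective modules, pointed at the resolution.

Consider the variety of exact complexes $P_2\to P_1\to P_0\to\widetilde N\to0$ with $\widetilde N\in\Rep(N)$. Choosing the maps from right to left exhibits it as a tower of open subsets of vector bundles over $\Rep(N)$. It is also the bundle of bases of $\operatorname{coker}d_1$ over a neighbourhood of the base point of $\cY_{12}$. Hence $\Rep(N)\approx\cY_{12}$, and likewise $\Rep(N')\approx\cY_{23}$.

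Near the base point, $\cY_{123}\to\cY_{12}$ is a vector bundle with fibre $\Hom(P_3,\ker d_2)$. The fibre of $\cY_{123}\to\cY_{23}$ is the kernel of the first map in the complex
\[
\Hom(P_1,P_0)\to\Hom(P_2,P_0)\to\Hom(P_3,P_0).
\]
At the base point this complex is exact, since $\Ext^2_\Gamma(N,P_0)=0$. So this projection is also a vector bundle near the base point, and $\cY_{12}\approx\cY_{123}\approx\cY_{23}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
The simple module at $I$ has the Koszul resolution whose $s$th term is $\bigoplus M_J$, taken over $J\subset I$ with $|I\setminus J|=s$. Applying $\Hom(-,M_H)$ retains the terms with $J\subset I\cap H$. The resulting complex is exact if $I\cap H\ne\emptyset$, and is concentrated in degree $|I|$ otherwise. By induction on length, the module $N$ of Lemma~\ref{lem:encode} therefore satisfies $\Ext^s_\Gamma(N,\Gamma)=0$ for $s\le3$.

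Choose an exact sequence $0\to W\to P_1\to P_0\to N\to0$ with $P_0,P_1$ projective. Applying Lemma~\ref{lem:syz} twice gives $\Rep(W)\approx\Rep(N)$. As the kernel of a morphism of systems, $W$ is itself the module of a system. Adding to $P_1$ a copy of $M_{\{i\}}$ that maps to zero adds the same summand to $W$. We may thus assume that all $W_i$ have the same dimension $r$, and that every $M_{\{i\}}$ is a summand of $W$. Put $t=r+1$ and $W_\emptyset=\CC^d$.

For each $I\ne\emptyset$, choose a basis of a complement of $\sum_{J\supsetneq I}W_J$ in $W_I$. List all these vectors as $v_1,\dots,v_\ell$, and let $I_j$ be the set from which $v_j$ came. Then $v_j\notin W_i$ for $i\notin I_j$, and the vectors with $I\subset I_j$ span $W_I$ for every $I\ne\emptyset$. This defines an admissible set $S$ with $v\in F_S$, and we have $\ell,d>r$. For $\tilde v\in F_S$ near $v$ and $I\ne\emptyset$, semicontinuity gives
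\[
\dim W_I\le\dim\Span\{\tilde v_j:I\subset I_j\}\le\dim W(\tilde v)_I\le\dim W_I.
\]
So these spans form vector bundles near $v$. Choosing bases in them produces a module $\widetilde W\in\Rep(W)$ with elements $\tilde v_j\in\widetilde W_{I_j}$. Conversely, for such data near $(W,v)$, each $\widetilde W_I$ with $I\ne\emptyset$ injects into $\CC^d$ and is spanned by the $\tilde v_j$ with $I\subset I_j$. We then recover a point of $F_S$ together with the bases. These data form the product of $\Rep(W)$ with an affine space. With Proposition~\ref{prop:red}, we obtain
\[
(V_\Delta,\gamma)\approx(F_S,v)\approx\Rep(W)\approx\Rep(N)\approx(Y,y)
\]
for any $\gamma\in U_S$ over $v$.

For the last assertion, embed an affine open subset of the given variety in an affine space. Let $Y$ be the union of its Galois conjugates, and let $y$ be a point of it that lies on no other conjugate.
\end{proof}

Theorems~\ref{thm:unirat} and~\ref{thm:univ} leave one value of $k$ undecided.

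\begin{question}
Is every irreducible component of $V_\Delta$ unirational when $k=7$?
\end{question}

\end{document}
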